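# Linear-time cut sparsification by halving: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hariharan and Panigrahi showed that a cut sparsifier with $O(n\log n/\varepsilon^2)$ edges can be computed for an unweighted graph in $O(m)$ time. We give a short proof whose only outside ingredient is Hoeffding's inequality. It needs no cut-counting theorem, splitting-off or general sampling framework. Our time and size bounds hold on every run, rather than in expectation. A small modification gives the same bounds for weighted graphs, even with exponentially large weights.

## 1. Introduction

Let $G=(V,E)$ be a simple undirected graph with $n\ge2$ vertices, $m\ge1$ edges and positive edge weights $w$. In an unweighted graph all weights are $1$. A *cut* is the set $C$ of edges with exactly one end in some $S\subseteq V$. An *$\varepsilon$-sparsifier* is a subgraph with new weights $w'$ such that

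$$|w'(C)-w(C)|\le \varepsilon\, w(C)\qquad\text{for every cut } C,$$

where deleted edges have weight $0$.

**Theorem 1.** *Fix $d\ge1$. There is a randomized algorithm that, given an unweighted graph and $\varepsilon\in(0,1]$, always runs in $O(m)$ time and always returns a weighted subgraph with $O(n\log n/\varepsilon^2)$ edges. The output is an $\varepsilon$-sparsifier with probability at least $1-n^{-d}$.*

### Previous work

Benczúr and Karger [2] constructed sparsifiers of this size in $O(m\log^2 n)$ time. Goel, Kapralov and Khanna [5] obtained $O(m)$ time when $m\ge n^{1+\Omega(1)}$.

Theorem 1, with time and size bounded in expectation, is the main result of Hariharan and Panigrahi [7]. (Their Theorem 3 prints $\log^2 n$, but their abstract and proof give the stronger bound stated here.) The result later appeared in the paper of Fung, Hariharan, Harvey and Panigrahi [4].

Forster and de Vos [3] adapted that proof to weighted graphs. They obtain the same size in time $O(m\min\{\alpha(n)\log(m/n),\log n\})$, where $\alpha$ is the inverse Ackermann function. For polynomially bounded weights they also obtain time $O(m+n\varepsilon^{-2}\log^2 n\cdot\alpha(n)\log(\varepsilon^{-1}\log n))$.

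The argument of [7, 4] is the only earlier proof of the full linear-time result that I know. It has three layers.

1. A counting theorem bounds the number of ways in which small cuts can meet the set of edges of high connectivity. It is proved by splitting-off and random contraction [6].
2. A general sampling theorem, phrased in terms of $(\pi,\alpha)$-certificates, is derived from the counting theorem [6].
3. The algorithm samples in two stages. It first halves edges repeatedly, setting some aside, and then resamples those binomially. The stages have separate analyses, and the second requires constructing and verifying a certificate.

### What is new

We replace the first two layers by a parity observation and one union bound (Lemma 3). We also remove the second sampling stage. The whole algorithm repeats a single step, which deletes at least a quarter of the current $m'$ edges at relative error $O(\sqrt{n\log n/m'})$. The first step dominates the running time and the last step dominates the error.

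Sections 2–4 contain the complete proof of Theorem 1, including a proof of the Nagamochi–Ibaraki subroutine that [7] cites.

Section 5, which is not needed for Theorem 1, proves the following extension. It answers the first open question in [7] and improves the running times of [3] for the stated range of weights. To my knowledge it is new.

**Theorem 2.** *Theorem 1 also holds for graphs with arbitrary positive weights, if the edges are given sorted by $\lfloor\log_2 w(e)\rfloor$. In particular, by radix sort, it holds for unsorted integer weights between $1$ and $2^{n^{O(1)}}$.*

In Theorem 2, as in [3], arithmetic on a weight and taking its integer logarithm cost unit time.

### Borrowed ideas

Describing a cut by its intersection with one tree of a packing comes from Karger's work on minimum cuts [9]. Keeping a sparse certificate and halving the other edges appears in [7] and in the work of Koutis [10]. Abraham et al. [1] use this scheme with forests of heavy edges certifying lighter ones, obtaining size $n\cdot\mathrm{poly}(\log n,1/\varepsilon)$. Contraction guided by Nagamochi–Ibaraki forests is used in [2, 7]. Iteration with geometrically growing errors is standard in discrepancy theory [11] and also appears in [3].

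## 2. Two lemmas

Hoeffding's inequality [8] states that a sum $X$ of $N\ge1$ independent mean-zero random variables in $[-b,b]$ satisfies

$$\Pr[\,|X|>x\,]\le 2\exp\!\big(-x^2/(2Nb^2)\big)\qquad(x\ge0).$$

Say that an edge set $A$ *spans* an edge set $R$ if the ends of every edge of $R$ are joined by a path in $A$. The two sets may overlap.

**Lemma 3.** *Suppose $A$ spans $R$. Let $X_e$, $e\in R$, be independent mean-zero random variables in $[-b,b]$, and let $\beta>0$. With probability at least $1-4|A|\exp(-\beta)$, every cut $C$ satisfies*

$$\Big|\sum_{e\in R\cap C}X_e\Big|\le b\sqrt{2\beta\,|R\cap C|\,|A\cap C|}.\tag{1}$$

*Proof.* An edge of $R$ is in $C$ exactly when its path in $A$ contains an odd number of edges of $C$. So the set $B=A\cap C$ determines $R\cap C$, and all cuts with the same $B$ give the same inequality (1).

If $R\cap C$ is empty, and in particular if $B$ is empty, then (1) is trivial. Otherwise, by Hoeffding's inequality, it fails with probability at most $2\exp(-\beta|B|)$.

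We may assume that $x=|A|\exp(-\beta)$ is at most $1$. The total failure probability is then at most

$$\sum_{\emptyset\ne B\subseteq A}2\exp(-\beta|B|)=2\big((1+\exp(-\beta))^{|A|}-1\big)\le 2(\exp(x)-1)\le 4x.\qquad\blacksquare$$

**Lemma 4** (Nagamochi and Ibaraki [12])**.** *Given a loopless multigraph $H$ and an integer $k\ge1$, one can find in time $O(|V(H)|+|E(H)|)$ edge-disjoint forests $F_1,\dots,F_k$, represented by edge labels, such that:*

- *(a) vertices connected in $F_k$ are connected in every $F_j$;*
- *(b) every edge whose ends are not connected in $F_k$ belongs to one of the forests.*

*Proof.* Give each vertex a counter, initially $0$. Repeatedly *scan* an unscanned vertex $u$ with the largest counter: for each edge $uv$ with $v$ unscanned, increment the counter of $v$ and label the edge with the new value. Let $F_j$ be the set of edges labelled $j$. Each vertex has at most one $F_j$-edge to an earlier vertex, so $F_j$ is a forest.

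Fix $j$. Call a vertex a *root* if its counter is below $j$ when it is chosen. Split the scanning order into blocks, starting a new block at each root. When a root is chosen, all unscanned vertices have counters below $j$. Hence every edge between different blocks has label below $j$.

Each non-root has an $F_j$-edge to an earlier vertex, which must therefore be in its own block. So each block is connected in $F_j$. It follows that the ends of every edge with label at least $j$ are connected in $F_j$. This gives both (a) and (b).

For the running time, keep the unscanned vertices in doubly linked lists indexed by counter value. The pointer to the highest nonempty list rises by at most one per edge, so it moves $O(|E(H)|)$ steps in total. $\blacksquare$

## 3. The halving step

The input to the step is a subgraph of $G$ with $m'$ edges and weights $w(e)\in\{1,2,4,\dots,2^L\}$, together with an integer $1\le k\le m$. An edge *crosses* a partition of $V$ if its ends lie in different parts.

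> **Halve$(k)$**
>
> 1. Let $P_{L+1}$ be the partition of $V$ into singletons. For $i=L,L-1,\dots,0$:
>    - Let $H_i$ be the unweighted multigraph whose vertices are the parts of $P_{i+1}$ and whose edges are the edges of weight at least $2^i$ that cross $P_{i+1}$.
>    - Apply Lemma 4 to $H_i$, obtaining forests $F_{i,1},\dots,F_{i,k}$. Form $P_i$ by merging the parts of $P_{i+1}$ that are connected in $F_{i,k}$.
>    - Let $R_i$ be the set of edges of weight exactly $2^i$ that do not cross $P_i$.
> 2. Split $R=\bigcup_i R_i$ into two groups by independent fair coins. Delete the larger group (either one, in a tie) and double the weights in the other.

Each value of $i$ takes $O(m'+n)$ time, so the step takes $O((L+1)(m'+n))$ time.

**Lemma 5 (progress).** *At most $2kn$ edges lie outside $R$.*

*Proof.* Put $P_{-1}=\{V\}$. The partitions get coarser as the index decreases.

An edge $e\notin R$ of weight $2^a$ crosses $P_a$. Let $i$ be the smallest index such that $e$ crosses $P_i$, so $0\le i\le a$. Then $e$ is an edge of $H_i$, and by Lemma 4(b) it belongs to some $F_{i,j}$. It does not cross $P_{i-1}$.

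The edges of $F_{i,j}$ that do not cross $P_{i-1}$ form a forest on $|P_{i+1}|$ vertices with at least $|P_{i-1}|$ components. There are thus at most $|P_{i+1}|-|P_{i-1}|$ of them. Summing over $i$ and $j$, the number of edges outside $R$ is at most

$$k\sum_{i=0}^L\big(|P_{i+1}|-|P_{i-1}|\big)\le k\big(|P_{L+1}|+|P_L|\big)\le 2kn.\qquad\blacksquare$$

**Lemma 6 (error).** *Let $w'$ be the weights after the step, and let $\beta>0$. With probability at least $1-4m^3\exp(-\beta)$, every cut $C$ satisfies*

$$|w'(C)-w(C)|\le 4\sqrt{2\beta/k}\;w(C).$$

*Proof.* For $e\in R$, let $X_e=\pm w(e)$ according to the coin of $e$. Whichever group is deleted,

$$|w'(C)-w(C)|=\Big|\sum_{e\in R\cap C}X_e\Big|.$$

Let $A_{i,j}=\bigcup_{l\ge i}F_{l,j}$, viewed as a set of edges of $G$. Any two vertices in the same part of $P_i$ are joined by a path in $A_{i,j}$. This follows by downward induction on $i$. Indeed, Lemma 4(a) joins their parts of $P_{i+1}$ by a path in $F_{i,j}$, and the induction hypothesis joins any two vertices within a part of $P_{i+1}$. So $A_{i,j}$ spans $R_i$.

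These sets do not depend on the coins. Apply Lemma 3, with $b=2^i$, to every pair $(A_{i,j},R_i)$ with $R_i\neq\emptyset$. There are at most $mk\le m^2$ such pairs, and $|A_{i,j}|\le m$. So (1) holds for all pairs and all cuts with the stated probability. Assume that it does.

Fix a cut $C$. Let $c_l$ be the number of its edges of weight at least $2^l$, and let $q_i=\sum_{l\ge i}c_l$. Clearly $|R_i\cap C|\le q_i$. For each $l$, the forests $F_{l,1},\dots,F_{l,k}$ are disjoint and use only edges of weight at least $2^l$. Therefore

$$\sum_{j=1}^k|A_{i,j}\cap C|\le q_i,$$

and some $j$ has $|A_{i,j}\cap C|\le q_i/k$. For this $j$, inequality (1) gives

$$\Big|\sum_{e\in R_i\cap C}X_e\Big|\le 2^i q_i\sqrt{2\beta/k}.$$

It remains to sum over $i$. Two geometric series give

$$\sum_i 2^iq_i=\sum_l c_l\sum_{i\le l}2^i\le 2\sum_l 2^lc_l=2\sum_{e\in C}\ \sum_{l:\,2^l\le w(e)}2^l\le 4w(C).\qquad\blacksquare$$

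## 4. Proof of Theorem 1

Set

$$\beta=\ln(4m^4n^d)=O(\log n),\qquad M=2^{16}\beta n/\varepsilon^2 .$$

> **Algorithm.** Start with $G$ and unit weights. While the current number of edges $m'$ exceeds $M$, run Halve$(\lfloor m'/(4n)\rfloor)$. Return the current graph.

If $m\le M$, the algorithm returns $G$ and there is nothing to prove. Otherwise number the steps $t=0,1,\dots$, and let $m_t>M$ be the number of edges before step $t$. The parameter $k$ of that step satisfies $m_t/(8n)\le k\le m_t/(4n)$.

**Size.** By Lemma 5, $|R|\ge m_t-2kn\ge m_t/2$. At least half of $R$ is deleted, so on every run

$$m_{t+1}\le\tfrac34m_t.$$

The algorithm therefore stops after at most $m$ steps, with at most $M=O(n\log n/\varepsilon^2)$ edges.

**Time.** Before step $t$ all weights lie in $\{1,2,4,\dots,2^t\}$, and $m_t>n$. So step $t$ takes $O((t+1)m_t)$ time. The total is $O(m)$, because $\sum_{t\ge0}(t+1)(3/4)^t=16$.

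**Accuracy.** Apply Lemma 6 to each step, conditioned on the earlier steps. With probability at least $1-4m^4\exp(-\beta)=1-n^{-d}$, every step $t$ multiplies the weight of every cut by a factor in $[1-\delta_t,1+\delta_t]$, where

$$\delta_t=16\sqrt{\beta n/m_t}.$$

If $T$ is the last step, then $m_t\ge(4/3)^{T-t}M$. Hence

$$\sum_{t\le T}\delta_t\le\frac{\varepsilon}{16}\sum_{r\ge0}(3/4)^{r/2}\le\frac\varepsilon2 .$$

The overall factor for each cut thus lies between $\prod_t(1-\delta_t)\ge1-\varepsilon/2$ and $\prod_t(1+\delta_t)\le\exp(\varepsilon/2)\le1+\varepsilon$. This proves Theorem 1. $\blacksquare$

## 5. Weighted graphs: proof of Theorem 2

The obstacle for weighted inputs is the factor $L+1$ in the running time of Halve, which arises because an edge may appear in many graphs $H_i$. We remove it by doubling an edge's multiplicity each time it is carried over to the next graph.

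### The modified step

Let the current graph have $m'>M$ edges, and put $k=\lfloor m'/(8n)\rfloor$. Define the *class* of an edge as $a(e)=\lfloor\log_4w(e)\rfloor$, and let $L$ be the largest class. Change Halve in three ways.

- The index $i$ runs downward through all integers $i\le L$.
- $H_i$ contains $2^{a(e)-i}$ parallel copies of each edge $e$ that has $a(e)\ge i$ and crosses $P_{i+1}$.
- $R_i$ consists of the edges of class $i$ that do not cross $P_i$.

A forest contains at most one copy of an edge. So by Lemma 4(b), an edge with more than $k$ copies in $H_i$ does not cross $P_i$. Hence only finitely many $H_i$ have any edges.

### Progress

Let $s_i$ be the number of copies in $H_i$ that cross $P_i$, and let $s=\sum_{i\le L} s_i$, which is finite.

By Lemma 4(b), the copies counted by $s_i$ all lie in the $k$ forests $F_{i,j}$. As in Lemma 5, at most $k(|P_{i+1}|-|P_{i-1}|)$ of them fail to cross $P_{i-1}$. Each of the others gives two copies counted by $s_{i-1}$. Thus

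$$s_{i-1}\ge 2s_i-2k\big(|P_{i+1}|-|P_{i-1}|\big).$$

Summing over $i\le L$ gives $s\ge2s-4kn$, that is,

$$s\le4kn\le m'/2.\tag{2}$$

Every edge $e\notin R$ is counted by $s_{a(e)}$. So $|R|\ge m'/2$, and the step again deletes at least a quarter of the edges.

### Time

The graph $H_i$ is built from edges of class $i$ and from two duplicates of each copy counted by $s_{i+1}$, where $s_{L+1}=0$. By (2), all the $H_i$ together have at most $m'+2s\le2m'$ edges.

Omit isolated vertices when building $H_i$. Whenever $s_i=0$, jump directly to the next nonempty class in the sorted edge list, or finish the loop if there is none. Every index visited then has an edge of that class or a carried-over copy to pay for it.

Store with each vertex the name of its current part, and merge two parts by renaming the vertices of the smaller one. A lookup takes constant time. Each vertex is renamed at most $\log_2n$ times, so all merges cost $O(n\log n)=O(m')$.

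Finally, doubling a weight adds exactly $1$ to $\lfloor\log_2w(e)\rfloor$. We restore the sorted order by merging the list of doubled edges with the list of unchanged edges. The whole step takes $O(m')$ time.

### Error

Let $A_{i,j}$ be the set of edges having a copy in $\bigcup_{l\ge i}F_{l,j}$. It spans $R_i$, by the same induction as in Lemma 6. Apply Lemma 3 to the at most $m^2$ pairs with $R_i\ne\emptyset$, now with $X_e=\pm w(e)$ and $b=4^{i+1}$. The failure probability is again at most $4m^3\exp(-\beta)$.

For a cut $C$, put

$$q_i=\sum_{e\in C:\ a(e)\ge i}2^{a(e)-i+1}.$$

This bounds $|R_i\cap C|$. It also bounds the total number of copies of edges of $C$ in $H_i,H_{i+1},\dots,H_L$. So some $j$ has $|A_{i,j}\cap C|\le q_i/k$, and (1) gives

$$|w'(C)-w(C)|\le\sqrt{2\beta/k}\,\sum_{i\le L}4^{i+1}q_i .$$

The last sum is

$$\sum_{e\in C}\ \sum_{i\le a(e)}2^{a(e)+i+3}=16\sum_{e\in C}4^{a(e)}\le16\,w(C).$$

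Since $k\ge m'/(16n)$, the relative error of the step is at most $128\sqrt{\beta n/m'}$.

### Iteration

Repeat the modified step while more than $M=2^{22}\beta n/\varepsilon^2$ edges remain. As in Section 4, the relative errors sum to at most $\varepsilon/2$ with probability at least $1-n^{-d}$. The output has at most $M$ edges, and the total time is $\sum_tO((3/4)^tm)=O(m)$. This proves Theorem 2. $\blacksquare$

**Remark.** Simplicity of $G$ was used only to ensure $\log m=O(\log n)$. Theorem 1 extends to all unweighted multigraphs: if $m>n^2$, merge parallel edges into integer weights, sort these in $O(m)$ time, and apply Theorem 2.
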